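\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite loss of regularity for periodic NLS]{The sharp range of norm inflation with infinite loss of regularity for periodic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Schr\"odinger equation on $\T^d$ with nonlinearity $\pm|\psi|^{2\si}\psi$, we find all pairs $(s,p)$ with $s\le 0$ for which norm inflation with infinite loss of regularity occurs in the Fourier--Lebesgue space $\F L^{s,p}$. For the cubic equation on the circle, renormalized or not, the condition is $s<-1/2$ if $p<2$, and $s\le -1/p$ if $p\ge2$. It includes the critical spaces $H^{-1/2}$ and $\F L^{0,\infty}$. For $d\si\ge2$ the condition is $s<0$ or $p>2$. In these ranges, smooth solutions pass in arbitrarily short time from near any smooth function to near any other. Sharpness rests on a new a priori estimate at the regularity $s=-1/2$.
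\end{abstract}
\maketitle

\section{Introduction}

On the torus $\T^d=(\R/2\pi\Z)^d$ we study the equation
\begin{equation}\label{nls}
 i\d_t\psi+\tfrac12\Delta\psi=\mu|\psi|^{2\si}\psi,
\end{equation}
where $\si\ge1$ is an integer and $\mu=\pm1$. For $\si=1$ we also study the renormalized equation
\begin{equation}\label{wick}
 i\d_t\psi+\tfrac12\Delta\psi=\mu\big(|\psi|^2-2\av|\psi|^2\big)\psi .
\end{equation}
Here $\av$ is the mean value over the torus. By conservation of mass, the map
\begin{equation}\label{gauge}
 \psi\mapsto e^{2i\mu t\av|\psi(0)|^2}\psi
\end{equation}
is a bijection from the smooth solutions of \eqref{nls} with $\si=1$ to those of \eqref{wick}. For $s\in\R$ and $1\le p\le\infty$, the space $\F L^{s,p}$ is defined by the norm
\[
 \|f\|_{\F L^{s,p}}=\big\|\langle k\rangle^s\hat f(k)\big\|_{\ell^p(\Z^d)},\qquad \hat f(k)=\av(fe^{-ik\cdot x}).
\]
Thus $\F L^{s,2}=H^s$, and $W=\F L^{0,1}$ is the Wiener algebra.

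Carles and Kappeler \cite{CK} constructed smooth solutions that start arbitrarily close to $0$ in $\F L^{s,p}$ and, after an arbitrarily short time, are large in Fourier--Lebesgue spaces of every regularity. This is called norm inflation with infinite loss of regularity. They assume $s<0$ when $d\si\ge2$, and $s<-2/3$ when $d=\si=1$. Our first result enlarges both ranges and allows both ends of the trajectory to be prescribed.

\begin{theorem}\label{main}
Let $f,g\in C^\infty(\T^d)$, and consider \eqref{nls} or \eqref{wick}. In each of the following items there are times $t_n\to0$ and smooth solutions $\psi_n$ on $[0,t_n]$ with the stated properties.

$(i)$ If $d\si\ge2$, then $\psi_n(0)\to f$ and $\psi_n(t_n)\to g$ in $\F L^{s,p}$ for all $s<0$ and $p\in[1,\infty]$, and also in $\F L^{0,p}$ for all $p>2$.

$(ii)$ If $d=\si=1$, then $\psi_n(0)\to f$ and $\psi_n(t_n)\to g$ in $\F L^{s,p}$ for all $s<-1/2$ and $p\in[1,\infty]$.

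$(iii)$ If $d=\si=1$, then $\psi_n(0)\to f$ in $\F L^{-1/p,p}$ for all $p\in[2,\infty]$, and $\psi_n(t_n)\to g$ in $\F L^{s,p}$ for all $p\in[1,\infty]$ and $s<-1/p$.
\end{theorem}

The second result shows that items (ii) and (iii) cannot be extended to other pairs $(s,p)$.

\begin{theorem}\label{apriori}
Let $d=\si=1$ and $1\le p<2$. There are constants $\delta_0,K_0,C>0$, depending only on $p$, with the following property. If $K\ge K_0$ and $\psi$ is a smooth solution of \eqref{nls} or \eqref{wick} such that
\[
 \delta:=\big\|(K+|k|)^{-1/2}\hat\psi(0,k)\big\|_{\ell^p(\Z)}\le\delta_0,
\]
then $|\hat\psi(t,k)|\le C\delta\,(K+|k|)$ for all $t\in\R$ and $k\in\Z$.
\end{theorem}

Together they give a dichotomy.

\begin{corollary}\label{dicho}
Let $s\le0$ and $1\le p\le\infty$. Consider \eqref{nls} or \eqref{wick}, and the condition
\begin{equation}\label{range}
 \begin{cases}
 s<0\ \text{ or }\ p>2,&\text{if } d\si\ge2,\\
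 s<-1/2\ \text{ or }\ (p\ge2\text{ and } s\le-1/p),&\text{if } d=\si=1.
 \end{cases}
\end{equation}

$(i)$ If \eqref{range} holds, then for every $f$ in the closure of $C^\infty$ in $\F L^{s,p}$ there are smooth solutions $\psi_n$ and times $t_n\to0$ such that
\[
 \|\psi_n(0)-f\|_{\F L^{s,p}}\to0,\qquad \|\psi_n(t_n)\|_{\F L^{r,q}}\to\infty\quad\forall r\in\R,\ \forall q\in[1,\infty].
\]

$(ii)$ If \eqref{range} fails, then every $f\in\F L^{s,p}$ has a neighborhood such that the smooth solutions starting in it stay in a fixed ball of $H^{-2}$ as long as they exist.
\end{corollary}

\noindent\emph{Comments:} For the cubic equation on the circle, infinite loss of regularity therefore occurs in $H^s$ exactly when $s\le-1/2$. For $p\ge2$ the threshold $-1/p$ is the scaling exponent, and it belongs to the unstable range. For $p<2$ the threshold $-1/2$ lies above the scaling exponent, and it belongs to the stable range.

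Equation \eqref{wick} on $\T$ is locally well posed in $\F L^{0,p}$ for $p<\infty$ \cite{GH}, and the case $p=\infty$ is listed as open in \cite{Ro}. By item (iii) of Theorem~\ref{main}, the solution map is discontinuous from $\F L^{0,\infty}$ to $C([0,T];\mathcal D')$ at every smooth datum, for every $T>0$.

Positive $s$ is outside the scope of Corollary~\ref{dicho}. The proof of its item (ii) applies to all $s>0$ if $d=\si=1$, and whenever $\F L^{s,p}\subset L^2$. We do not decide the remaining case $d\si\ge2$, $p>2$, $0<s\le d(1/2-1/p)$.

\smallbreak
\noindent\emph{Method of proof:} In \cite{CK} the zero mode is created from high modes alone. We use high modes to change the phase of a slow background instead. On the circle, a wave of frequency $1/\eps$ and amplitude $\eps^{-1/2}$ multiplies the background by a factor $e^{-i\phi(x)}$ in a time of order $\eps$. For $s<-1/2$ this wave is negligible, so $\phi$ may be large. At the critical regularity only small $\phi$ are available, but $\phi$ may be close to a step function. This suffices, because step functions are not multipliers of the critical spaces. For $d\si\ge2$ we spread a large mass over many widely separated modes. It acts on the background as a strong potential if $d\ge2$, and as a strong cubic nonlinearity if $\si\ge2$.

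For Theorem~\ref{apriori} we use the Riccati equation of the Zakharov--Shabat system. The $L^2$ norm of its small periodic solution is essentially conserved, for each value of the spectral parameter. Cauchy's formula in that parameter, on contours adapted to the initial datum, converts this information into a uniform bound. The solution of \eqref{nls} is then recovered from the solution of the Riccati equation.

\smallbreak
\noindent\emph{Related work:} Kishimoto \cite[Appendix A]{Ki} gave another proof of infinite loss of regularity in the Sobolev ranges of \cite{CK}. Bhimani and Haque \cite{BH} obtained it at general data for the cubic equation, when $s<-2/3$, or when $d\ge2$ and $s<-1/3$. Norm inflation without loss of regularity holds in $H^s(\T)$ for $s\le-1/2$ \cite{Ki,Oh,OW18}. The gap between these results and \cite{CK} is pointed out in the recent paper \cite{Ca}. Killip, Vi\c san and Zhang \cite{KVZ} proved a priori bounds in $H^s(\T)$ for $-1/2<s<0$, and in logarithmically strengthened versions of $H^{-1/2}$. Their result already gives Corollary~\ref{dicho}(ii) for $d=\si=1$ and $s>-1/\max(p,2)$. It does not cover $\F L^{-1/2,p}$, where the data $\delta N^{1/2}e^{iNx}$ are uniformly small.

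Several of our tools have precedents. That a high mode can drive the phase of a low one is the principle behind \cite{CCT}, and high frequencies are used to produce a prescribed low frequency output in \cite{Ch}. Section~\ref{sec:one} is close in technique to the WKB analysis of KdV in \cite{Ca}, where the mean mode is also smaller than the oscillating part. Section~\ref{sec:multi} adapts the multiphase geometrical optics of \cite{CDS}. Low regularity conservation laws were drawn from the Zakharov--Shabat system in \cite{KVZ,KT}. The real part of the spectral parameter was used to reach Fourier--Lebesgue spaces in \cite{OW20}, and variables of Riccati type are central in \cite{HKV}.

\smallbreak
\noindent\emph{Organisation:} Sections~\ref{sec:one} and~\ref{sec:multi} contain the geometrical optics approximations for $d=\si=1$ and for $d\si\ge2$. Theorem~\ref{apriori} is proved in Section~\ref{sec:apriori}, which is independent of them. Theorem~\ref{main} and Corollary~\ref{dicho} are proved in Section~\ref{sec:proofs}.

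\section{Geometrical optics: the cubic one-dimensional case}\label{sec:one}

\subsection{Setup}
Let $d=\si=1$ and $1/\eps\in\N$. A function $\psi$ solves \eqref{nls} if and only if $u^\eps(\tau,x)=\eps^{1/2}\psi(\eps\tau,x)$ solves
\begin{equation}\label{semi}
 i\eps\d_\tau u^\eps+\frac{\eps^2}{2}\d_x^2u^\eps=\eps\mu|u^\eps|^2u^\eps .
\end{equation}
Smooth solutions of these equations are global. A \emph{packet} on $[0,T]$ is a pair $(b,\Phi)$ with the following properties. The amplitude $b$ is in $C^\infty([0,T]\times\T)$. The phase $\Phi$ is smooth near the support of $b$, with values in $\R/2\pi\Z$. There, $\d_x\Phi\ne0$ and
\begin{equation}\label{wkb}
 \d_\tau\Phi+\tfrac12(\d_x\Phi)^2=0,\qquad
 \d_\tau b+\d_x\Phi\,\d_xb+\tfrac12b\,\d_x^2\Phi=-i\mu|b|^2b .
\end{equation}
To a packet we attach the functions
\[
 h^\eps(\tau)=\eps^{-1/2}b(\tau)e^{i\Phi(\tau)/\eps},\qquad \phi(x)=2\mu\int_0^T|b(\tau,x)|^2d\tau .
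\]

\subsection{Error estimate}

\begin{proposition}\label{imprint}
Fix a packet and $v_0\in C^\infty(\T)$. As $\eps\to0$, the solution of \eqref{nls} with $\psi(0)=v_0+h^\eps(0)$ satisfies
\[
 \big\|\psi(\eps T)-h^\eps(T)-e^{-i\phi}v_0\big\|_{L^2}=\O(\eps^{1/2}).
\]
At time $\eps T$, the solution of \eqref{wick} with the same datum equals $e^{i\vartheta_\eps}\psi(\eps T)$, where $\vartheta_\eps\in\R$ tends to $\av\phi$.
\end{proposition}

\begin{proof}
Put $v(\tau)=v_0\exp(-2i\mu\int_0^\tau|b|^2)$, $c=-\mu b^2\bar v/(\d_x\Phi)^2$ and
\[
 u_{\rm app}=be^{i\Phi/\eps}+\eps^{1/2}v+\eps^{3/2}ce^{2i\Phi/\eps}.
\]
Insert $u_{\rm app}$ into \eqref{semi}. The terms of order $1$ and $\eps$ cancel by \eqref{wkb}. At order $\eps^{3/2}$ the two sides are
\[
 i\d_\tau v-(\d_x\Phi)^2ce^{2i\Phi/\eps}\qquad\text{and}\qquad \mu\big(2|b|^2v+b^2\bar ve^{2i\Phi/\eps}\big),
\]
which are equal. What remains is a finite sum of terms $\eps^mA(\tau,x)e^{ij\Phi/\eps}$ with $m\ge2$ and $A$ smooth. It is $\O(\eps^2)$ in the norm $\|f\|_\eps=\|f\|_{L^2}+\eps\|\d_xf\|_{L^2}$, which the linear flow preserves.

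Let $w=u^\eps-u_{\rm app}$, so that $\|w(0)\|_\eps=\O(\eps^{3/2})$. Both $u_{\rm app}$ and $\eps\d_xu_{\rm app}$ are uniformly bounded. Hence, as long as $\|w\|_{L^\infty}\le1$, Duhamel's formula gives
\[
 \|w(\tau)\|_\eps\le C\eps+C\int_0^\tau\|w(\tau')\|_\eps\,d\tau',
\]
and so $\|w(\tau)\|_\eps\le C'\eps$. Since $\|w\|_{L^\infty}\lesssim\eps^{-1/2}\|w\|_\eps$, this bound holds on all of $[0,T]$ for small $\eps$. Multiplication by $\eps^{-1/2}$ proves the first claim.

By \eqref{gauge}, $\vartheta_\eps=2\mu\eps T\av|\psi(0)|^2\to2\mu T\av|b(0)|^2$. The limit equals $\av\phi$, because \eqref{wkb} conserves $\av|b|^2$.
\end{proof}

\subsection{Two packets}

\begin{example}\label{plane}
Let $L\in\N$, $b_0=\sqrt L\,(1+e^{ix})$, $T=\pi$, and
\[
 \Phi=x-\tau/2,\qquad b=b_0(x-\tau)\,e^{-i\mu\tau|b_0(x-\tau)|^2}.
\]
This is a packet, and $\phi=4\mu L(\pi+2\sin x)$. For $s\le0$ and fixed $L$, the smoothness of $b$ gives $\|h^\eps(\tau)\|_{\F L^{s,1}}=\O(\eps^{|s|-1/2})$.
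\end{example}

\begin{example}\label{chirp}
Fix a real $\chi\in C_c^\infty((1,2))$ with $\int\chi(z)^2\,dz/z=1/2$. Let $J\in\N$, $T=1/J$, $0<\ell\le T/8$ and $0<\alpha\le1$. Put $x_j=2\pi j/J$ for $1\le j\le J$. With $y=x-x_j$ and $\varsigma=\tau+\ell$, define for $|y|<\pi/J$
\[
 \Phi=\frac{y^2}{2\varsigma},\qquad b=\varsigma^{-1/2}B_\tau(y/\varsigma),\qquad B_\tau=\alpha\chi\,e^{-i\mu\alpha^2\chi^2\log(\varsigma/\ell)} .
\]
These $J$ pieces have disjoint supports because $2\varsigma<\pi/J$, and \eqref{wkb} is checked directly. We have $\phi=2\mu\alpha^2\int_\ell^{T+\ell}\chi(y/\varsigma)^2d\varsigma/\varsigma$. The substitution $z=y/\varsigma$ shows that
\begin{equation}\label{step}
 |\phi|\le\alpha^2,\qquad \phi=0\ \text{ for }-T\le y\le0,\qquad \phi=\mu\alpha^2\ \text{ for }2\ell\le y\le T .
\end{equation}
\end{example}

Let $Y=H^{-1/2}\cap\F L^{0,\infty}$. By H\"older's inequality, $Y$ embeds in $\F L^{-1/p,p}$ for every $p\in[2,\infty]$.

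\begin{lemma}\label{chirpnorm}
In Example~\ref{chirp}, $\limsup_{\eps\to0}\|h^\eps(0)\|_Y\le CJ\alpha$, where $C$ depends only on $\chi$. Moreover $h^\eps(T)\to0$ in $\F L^{r,\infty}$ for every $r<0$.
\end{lemma}

\begin{proof}
With $\omega=\varsigma/\eps$ we have
\[
 |\hat h^\eps(\tau,k)|\le J\omega^{1/2}\Big|\int B_\tau(z)e^{i\omega(z^2/2-\eps kz)}dz\Big| .
\]
By van der Corput's lemma \cite[Ch.~VIII]{St}, this is at most $CJ\|B_\tau'\|_{L^1}$. If $\eps k\notin[1/2,3]$, an integration by parts improves the bound by the factor $\omega^{-1/2}(1+\eps|k|)^{-1}$. This proves the claim on $h^\eps(T)$. At $\tau=0$ we have $B_0=\alpha\chi$, so
\[
 \|h^\eps(0)\|_{\F L^{0,\infty}}\lesssim J\alpha,\qquad
 \|h^\eps(0)\|_{H^{-1/2}}^2\lesssim J^2\alpha^2\big(1+\eps\ell^{-1}\log(2/\eps)\big).\qedhere
\]
\end{proof}

\section{Geometrical optics: the case $d\si\ge2$}\label{sec:multi}

\subsection{Functional setting}
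The space $W$ is a Banach algebra on which $e^{it\Delta}$ is isometric. Hence \eqref{nls} is locally well posed in $W$, and smooth data give solutions that stay smooth while their $W$ norm is bounded.

We shall use the following consequence of Gronwall's lemma, which we call \emph{stability}. Consider a Schr\"odinger equation or system whose nonlinearity is Lipschitz on bounded sets of $W$. Suppose that a function in $C([0,T];W)$ satisfies its Duhamel formula up to a small error in that space. Then the exact solution with the same datum exists on $[0,T]$, and the distance between the two is at most a constant times the error. The constants depend only on $T$, on the norm of the approximate solution and on the Lipschitz bounds.

Fix $s<0$ and $2<p<\infty$, and let $X=\F L^{s,1}\cap\F L^{0,p}$, so that $W\hookrightarrow X$. We write $f\leadsto g$ if for every $\eta>0$ there are a time $t\in(0,\eta)$ and a smooth solution $\psi$ on $[0,t]$ with
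\[
 \|\psi(0)-f\|_X+\|\psi(t)-g\|_X<\eta .
\]
This relation is closed in $X\times X$.

\subsection{The averaged system}
For $n\in\N$ and $\theta\in\T^n$ let $S(\theta)=n^{-1/2}\sum_{j=1}^ne^{i\theta_j}$ and $m_j=\av_\theta|S|^{2j}$. Jensen's inequality and a count of the terms give $1\le m_j\le j!$ for every $n$. With $F(z)=|z|^{2\si}z$, the binomial formula gives
\[
 \av_\theta F(w+\beta S)=V_0\,w,\qquad \av_\theta\big(F(w+\beta S)\bar S\big)=V_1\,\beta,
\]
where, for $l=0,1$,
\[
 V_l=\sum_{j=0}^\si\binom{\si+1}{j+l}\binom{\si}{j}m_{j+l}\,|\beta|^{2j}|w|^{2\si-2j}.
\]
We consider the following system, in which $\beta$ does not depend on $x_d$:
\begin{equation}\label{system}
 i\d_tw+\tfrac12\Delta w=\mu V_0\,w,\qquad i\d_t\beta+\tfrac12\Delta\beta=\mu(\av_{x_d}V_1)\,\beta .
\end{equation}
For $N\in\N$ put $N_j=N^{3^j}$, $\theta_j=N_jx_d-N_j^2t/2$ and $\psi_{\rm app}=w+\beta S(\theta)$.

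\begin{proposition}\label{average}
Let $(w,\beta)\in C([0,T];W\times W)$ solve \eqref{system} with smooth data. For large $N$, the solution of \eqref{nls} with $\psi(0)=\psi_{\rm app}(0)$ exists on $[0,T]$, and
\[
 \limsup_{N\to\infty}\|\psi(t)-w(t)\|_X\le n^{1/p-1/2}\|\beta(t)\|_W\qquad(0\le t\le T).
\]
\end{proposition}

\begin{proof}
By symmetry, the coefficient of $e^{i\theta_j}$ in $F(w+\beta S)$ is $n^{-1/2}V_1\beta$. Hence $\psi_{\rm app}$ solves \eqref{nls} up to a finite sum $\sum_{\nu\in\Z^n}R_\nu e^{i\nu\cdot\theta}$. The functions $R_\nu\in C([0,T];W)$ do not depend on $N$. By \eqref{system}, $R_0=0$, and $\hat R_\nu(t,k)=0$ if $\nu$ is a vector of the standard basis and $k_d=0$.

The $W$ norm of the error in Duhamel's formula is at most
\[
 \sum_{\nu,k}\Big|\int_0^t\hat R_\nu(t',k)\,e^{it'\Omega_{\nu,k}/2}\,dt'\Big|,
\]
where
\[
 \Omega_{\nu,k}=|k|^2+2k_d\sum_j\nu_jN_j+\Big(\sum_j\nu_jN_j\Big)^2-\sum_j\nu_jN_j^2 .
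\]
The monomials $N_j$ and $N_iN_j$ $(i\le j)$ are distinct powers of $N$. So the polynomial $\Omega_{\nu,k}$ in $N$ is constant only if $k_d\nu=0$, $\nu_j^2=\nu_j$ for all $j$, and $\nu_i\nu_j=0$ for $i\ne j$. In these cases $\hat R_\nu(\cdot,k)=0$. In all others $|\Omega_{\nu,k}|\to\infty$. By the Riemann--Lebesgue lemma and dominated convergence, the error tends to $0$ uniformly in $t$.

The $W$ norm of $\psi_{\rm app}$ is bounded independently of $N$, so stability gives $\psi-\psi_{\rm app}\to0$ in $C([0,T];W)$. Finally, $\beta S(\theta)$ tends to $0$ in $\F L^{s,1}$, and its $\F L^{0,p}$ norm is at most $n^{1/p-1/2}\|\beta\|_W$.
\end{proof}

\subsection{Two limiting flows}

\begin{proposition}\label{flows}
Let $w_0\in C^\infty(\T^d)$.

$(i)$ Let $d\ge2$, and let $\phi=\phi(x_1)$ be smooth and real. Then $w_0\leadsto e^{-i\phi}w_0$ for \eqref{nls}, and $w_0\leadsto e^{i\av\phi}e^{-i\phi}w_0$ for \eqref{wick}.

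$(ii)$ Let $d=1$, $\si\ge2$ and $\tau_0>0$. Then $w_0\leadsto e^{-i\mu\tau_0|w_0|^2}w_0$ for \eqref{nls}.
\end{proposition}

\begin{proof}
Let $\Lambda$ be large and $c=(\si+1)m_\si$. The estimates below for \eqref{system} are uniform in $n$, because $1\le m_j\le j!$.

(i) After adding a multiple of $2\pi$ to $\phi$, we may assume $\mu\phi>0$. Take $w(0)=w_0$ and $\beta(0)=\Lambda b_0$, where $b_0=(\mu\phi)^{1/(2\si)}$. In the variables $b=\beta/\Lambda$ and $\tau=c\Lambda^{2\si}t$, system \eqref{system} becomes
\begin{align*}
 i\d_\tau w+(2c\Lambda^{2\si})^{-1}\Delta w&=\mu|b|^{2\si}w+\O(\Lambda^{-2}),\\
 i\d_\tau b+(2c\Lambda^{2\si})^{-1}\Delta b&=\mu c^{-1}m_{\si+1}|b|^{2\si}b+\O(\Lambda^{-2}).
\end{align*}
The remainders and their Lipschitz constants are $\O(\Lambda^{-2})$ on bounded sets of $W\times W$. The smooth pair $(w_0e^{-i\tau\phi},\,b_0e^{-i\tau\phi\,m_{\si+1}/c})$ solves this system up to $\O(\Lambda^{-2})$ for $0\le\tau\le1$. By stability, $\|\beta\|_W=\O(\Lambda)$ on this interval, and $w=e^{-i\phi}w_0+\O(\Lambda^{-2})$ in $W$ at the time $t=1/(c\Lambda^{2\si})$. We conclude by Proposition~\ref{average}, choosing $\Lambda$, $n$ and $N$ large in this order.

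If $\si=1$, then $c=2$ and $t=1/(2\Lambda^2)$. As $N\to\infty$, the phase in \eqref{gauge} tends to $\av\phi+\mu\Lambda^{-2}\av|w_0|^2$. This gives the claim for \eqref{wick}.

(ii) Take $w(0)=w_0$ and $\beta(0)=\Lambda$. Now $\beta$ depends only on $t$, and $|\beta|=\Lambda$ since $V_1$ is real. Hence
\[
 V_0=c\Lambda^{2\si}+c'\Lambda^{2\si-2}|w|^2+\O(\Lambda^{2\si-4}),\qquad c'=\tfrac12\si^2(\si+1)m_{\si-1}.
\]
In the time $\tau=c'\Lambda^{2\si-2}t$, the function $\tilde w=e^{i\mu c\Lambda^{2\si}t}w$ solves
\[
 i\d_\tau\tilde w+(2c'\Lambda^{2\si-2})^{-1}\d_x^2\tilde w=\mu|\tilde w|^2\tilde w+\O(\Lambda^{-2}).
\]
As $\si\ge2$, stability gives $\tilde w=e^{-i\mu\tau|w_0|^2}w_0+\O(\Lambda^{-2})$ in $W$ for $0\le\tau\le\tau_0+1$. There is a value $\tau=\tau_0+\O(\Lambda^{-2})$ for which $c\Lambda^{2\si}t=c\Lambda^2\tau/c'$ lies in $2\pi\Z$, and then $w=\tilde w$. The corresponding time $t$ tends to $0$ as $\Lambda\to\infty$. We conclude as in (i).
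\end{proof}

\section{The a priori estimate}\label{sec:apriori}

This section proves Theorem~\ref{apriori}. By \eqref{gauge} it suffices to treat a smooth solution $u$ of \eqref{nls}. We may assume $\delta>0$, $K\ge1$ and, since $\ell^1\subset\ell^{3/2}$, $1<p<2$. We write $u_0=u(0)$ and
\[
 \gamma=\frac1p-\frac12\in\Big(0,\frac12\Big),\qquad N(\xi)=K+|\xi|,\qquad z=\xi+i\eta .
\]
Constants depend only on $p$ unless we say otherwise.

\subsection{The Riccati equation}
Consider the Zakharov--Shabat system
\begin{equation}\label{zs}
 \d_x\Psi=\begin{pmatrix}iz/2&u\\ \mu\bar u&-iz/2\end{pmatrix}\Psi .
\end{equation}
Its monodromy matrix over $[0,2\pi]$ has determinant $1$ and is entire in $z$. The only fact we take from the theory of integrable systems is that, for each $z\in\C$, the trace of this matrix is independent of $t$; see \cite[Part I, Ch.~I]{FT}.

The quotient $r=\Psi_1/\Psi_2$ satisfies
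\begin{equation}\label{ric}
 \d_xr=izr+u-\mu\bar ur^2 .
\end{equation}
Conversely, let $r$ be a periodic solution of \eqref{ric} with $\|r\|_{L^\infty}<1$. Then $(r,1)\exp\int_0^x(\mu\bar ur-iz/2)$ is a Floquet solution of \eqref{zs}. Computing $\d_x|r|^2$ from \eqref{ric}, we find
\begin{equation}\label{real}
 \RE\Big(\mu\bar ur-\frac{iz}2\Big)=\frac\eta2\,\frac{1+\mu|r|^2}{1-\mu|r|^2}-\frac12\d_x\log(1-\mu|r|^2).
\end{equation}
So the multiplier $\rho$ of this Floquet solution satisfies
\begin{equation}\label{mult}
 \frac{\log|\rho|}{2\pi}=\frac\eta2\av\frac{1+\mu|r|^2}{1-\mu|r|^2}=\frac\eta2+\mu\eta\av\frac{|r|^2}{1-\mu|r|^2}.
\end{equation}

\begin{lemma}\label{diff}
Let $r_1,r_2$ be periodic solutions of \eqref{ric} for the same $u$ and for parameters $z_1,z_2$. Assume $\|r_j\|_{L^\infty}\le1/4$, $|\eta_1|\ge1$ and $\eta_2/\eta_1\ge-1/2$. Then, for $q\in\{2,\infty\}$,
\begin{align*}
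 \|r_1-r_2\|_{L^q}&\lesssim|z_1-z_2|\,|\eta_1|^{-1}\|r_1+r_2\|_{L^q},\\
 \|r_1-r_2\|_{L^\infty}&\lesssim|z_1-z_2|\,|\eta_1|^{-1/2}\|r_1+r_2\|_{L^2}.
\end{align*}
\end{lemma}

\begin{proof}
The difference $D=r_1-r_2$ solves
\[
 \d_xD+\Gamma D=\tfrac i2(z_1-z_2)(r_1+r_2),\qquad \Gamma=\sum_{j=1,2}(\mu\bar ur_j-iz_j/2).
\]
Let $\eta_1>0$. The fraction $(1+\mu|r_j|^2)/(1-\mu|r_j|^2)$ lies in $[15/17,17/15]$. So \eqref{real} gives $\RE\int_y^x\Gamma\ge\eta_1(x-y)/7-C$ for $y\le x$. As $D$ is bounded, we may integrate from $-\infty$ and obtain
\[
 |D(x)|\lesssim|z_1-z_2|\int_0^\infty e^{-\eta_1y/7}|r_1+r_2|(x-y)\,dy .
\]
The claims follow by the Minkowski and Cauchy--Schwarz inequalities. If $\eta_1<0$, we integrate from $+\infty$.
\end{proof}

\subsection{Estimates at the initial time}
Let $\Omega_0=\{z:|\eta|\ge N(\xi)^{1-\gamma/2}\}$.

\begin{lemma}\label{initial}
If $\delta$ is small enough, then for $z\in\Omega_0$ and $u=u_0$, equation \eqref{ric} has a periodic solution with $\|r\|_{L^\infty}\lesssim\delta$. The number $a(z)\ge0$ defined by $a(z)^2=|\eta|\av\big(|r|^2/(1-\mu|r|^2)\big)$ satisfies
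\begin{equation}\label{a0}
 a(z)^2\lesssim\sum_k\frac{|\eta|\,|\hat u_0(k)|^2}{|k-z|^2}+\delta^2|\eta|^{-2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(k)=|k-z|$ and $\|f\|_\pm=\|\omega^{\pm1/2}\hat f\|_{\ell^p}$. Since $p'>2$ and $|\eta|\ge1$, we have $\|\omega^{-1/2}\|_{\ell^{p'}}\lesssim|\eta|^{-\gamma}$. We first show that
\begin{equation}\label{tri}
 \|f_1\bar f_2f_3\|_-\lesssim|\eta|^{-2\gamma}\|f_1\|_+\|f_2\|_-\|f_3\|_+ .
\end{equation}
By duality we must bound
\[
 \sum_{k_0=k_1-k_2+k_3}\Big(\frac{\omega(k_2)}{\omega(k_0)\omega(k_1)\omega(k_3)}\Big)^{1/2}F_0(k_0)F_1(k_1)F_2(k_2)F_3(k_3)
\]
for nonnegative unit vectors $F_0\in\ell^{p'}$ and $F_1,F_2,F_3\in\ell^p$. Split the sum in three using $\omega(k_2)\le\omega(k_0)+\omega(k_1)+\omega(k_3)$. In the first part, $\omega^{-1/2}F_1$ and $\omega^{-1/2}F_3$ are in $\ell^1$. In the second, $\omega^{-1/2}F_3\in\ell^1$ and $\omega^{-1/2}F_0\in\ell^{p'/2}$, while $\ell^p*\ell^p$ lies in the dual of $\ell^{p'/2}$. The third part is symmetric to the second. Each weight $\omega^{-1/2}$ contributes a factor $C|\eta|^{-\gamma}$, which proves \eqref{tri}.

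On $\Omega_0$ we have $N(k)/\omega(k)\le1+N(\xi)/|\eta|\le2|\eta|^{2\gamma/3}$, so $\|u_0\|_-\lesssim\delta|\eta|^{\gamma/3}$. Also $\|(\d_x-iz)^{-1}f\|_+=\|f\|_-$. By \eqref{tri}, the map
\begin{equation}\label{fix}
 r\mapsto(\d_x-iz)^{-1}(u-\mu\bar ur^2)
\end{equation}
with $u=u_0$ is a contraction of the ball $\|r\|_+\le2\|u_0\|_-$. Its fixed point satisfies
\[
 \|r\|_W\lesssim|\eta|^{-\gamma}\|r\|_+\lesssim\delta,\qquad \|r-(\d_x-iz)^{-1}u_0\|_+\lesssim\delta^3|\eta|^{-\gamma}.
\]
Since $|\eta|^{1/2}\|f\|_{L^2}\lesssim\|f\|_+$, we obtain \eqref{a0}.
\end{proof}

We next keep $z$ away from the frequencies where $u_0$ is concentrated. The numbers $\nu_k=\delta^{-p}N(k)^{-p/2}|\hat u_0(k)|^p$ have sum $1$. For a constant $\Lambda\ge30$, to be fixed later, define the open set
\[
 \mathcal B=\Big\{\xi\in\R:\ \sum_{|k-\xi|<R}\nu_k>\frac{\Lambda R}{N(\xi)}\ \text{ for some }R>0\Big\}.
\]
Any such $R$ is less than $N(\xi)/30$, so $N\ge\frac9{10}N(\xi)$ on $(\xi-3R,\xi+3R)$. Vitali's covering lemma therefore gives $\int_{\mathcal B}d\xi/N(\xi)\le7/\Lambda$. It follows that the distance $\varrho(\xi)$ from $\xi$ to $\R\setminus\mathcal B$ is at most $N(\xi)/2$, since otherwise this integral would be at least $2/3$. Put
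\[
 H=N^{1-\gamma/2}+\varrho,\qquad e=N^{-\gamma^2/2}+\mathbf 1_{\mathcal B},\qquad \Omega=\{z:|\eta|\ge H(\xi)\}\subset\Omega_0 .
\]
The function $H$ is Lipschitz and $H\le3N/2$. Moreover,
\begin{equation}\label{height}
 |H'|+\frac HN+\Big(\frac HN\Big)^\gamma\le3e\ \text{ a.e.},\qquad
 \int_\R\frac{e}{N}\,d\xi\le\Theta:=\frac7\Lambda+\frac4{\gamma^2}K^{-\gamma^2/2}.
\end{equation}

\begin{lemma}\label{good}
If $H(\xi)\le|\eta|\le4N(\xi)$, then $a(z)\le C_\Lambda\,\delta\,(|\eta|/N(\xi))^\gamma$.
\end{lemma}

\begin{proof}
Write $N=N(\xi)$, and choose $\xi_0\notin\mathcal B$ with $|\xi-\xi_0|=\varrho(\xi)$. Then $N(\xi_0)\ge N/2$. For $R\ge|\eta|$ we have $\sum_{|k-\xi|<R}\nu_k\le\sum_{|k-\xi_0|<2R}\nu_k\le4\Lambda R/N$. As $|\hat u_0(k)|^2=\delta^2N(k)\nu_k^{1+2\gamma}$, this gives
\[
 \sum_{|k-\xi|<R}|\hat u_0(k)|^2\le\delta^2(N+R)\min(1,4\Lambda R/N)^{1+2\gamma}\le C_\Lambda\delta^2R\,(R/N)^{2\gamma}.
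\]
Multiply by $|\eta|/R^2$ and sum over $R=2^j|\eta|$, $j\ge0$. Since $2\gamma<1$, the sum in \eqref{a0} is at most $C_\Lambda\delta^2(|\eta|/N)^{2\gamma}$. The last term in \eqref{a0} obeys the same bound because $|\eta|^2\ge N$.
\end{proof}

\subsection{Propagation in time}
Let $z\in\Omega$. By Lemma~\ref{initial} and \eqref{mult}, the monodromy matrix at $t=0$ has an eigenvalue $\rho(z)$ with $\eta\log|\rho(z)|>0$. The other eigenvalue is $1/\rho(z)$, and both are independent of $t$. Let $r(t,x,z)=\Psi_1/\Psi_2$, where $\Psi$ is a Floquet solution at time $t$ with multiplier $\rho(z)$. As a map into the Riemann sphere, $r$ is continuous, periodic in $x$, and holomorphic in $z$ near $\Omega$.

By \eqref{mult}, any periodic solution of \eqref{ric} with supremum less than $1$ coincides with $r$. The same formula shows that $a(z)$ is a conserved quantity, in the sense that
\begin{equation}\label{cons}
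 \|r(t,\cdot,z)\|_{L^\infty}\le1/4\quad\Longrightarrow\quad |\eta|^{1/2}\|r(t,\cdot,z)\|_{L^2}\lesssim a(z).
\end{equation}
If $|\eta|\ge4\|u(t)\|_{L^\infty}$, then \eqref{fix} is a contraction of the ball of radius $1/2$ in $C(\T)$. Hence
\begin{equation}\label{decay}
 \|r(t,\cdot,z)\|_{L^\infty}\le2\|u(t)\|_{L^\infty}/|\eta|\qquad\text{for such }z\in\Omega .
\end{equation}
Note that $|\eta|\gtrsim|z|^{3/4}$ on $\Omega$. Consequently
\[
 M(t)=\sup_{z\in\Omega}\|r(t,\cdot,z)\|_{L^\infty}\in[0,\infty]
\]
depends continuously on $t$.

\begin{proposition}\label{boot}
If $K$ is large enough and $\delta$ is small enough, then for all $t$,
\[
 M(t)\lesssim\delta,\qquad \int_{4K}^\infty\|\d_zr(t,\cdot,i\kappa)\|_{L^\infty}\,d\kappa\lesssim\delta .
\]
\end{proposition}

\begin{proof}
Fix $t$ with $M=M(t)\le1/4$, and drop $t$ and $x$ from the notation. Let $\mathcal C=\{z:|\eta|\ge4N(\xi)\}$ and $M_{\mathcal C}=\sup_{z\in\mathcal C}\|r(z)\|_{L^\infty}$. Lemma~\ref{diff} and \eqref{cons} give $\|\d_zr(z)\|_{L^\infty}\lesssim a(z)/|\eta|$ on $\Omega$. Integrating on vertical segments and using Lemma~\ref{good}, we get
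\begin{equation}\label{down}
 M\le M_{\mathcal C}+C_\Lambda\delta .
\end{equation}

Consider the curves $z_+(\xi)=\xi+2iH(\xi)$ and $z_-(\xi)=\xi-iH(\xi)$. Lemma~\ref{diff} applies to the pair $(z_+,z_-)$. With \eqref{cons}, Lemma~\ref{good} and \eqref{height}, it yields
\begin{equation}\label{jump}
 \|r(z_+)-r(z_-)\|_{L^\infty}\lesssim a(z_+)+a(z_-)\le C_\Lambda\delta\,e(\xi).
\end{equation}
Let $z_0=\xi_0+i\eta_0\in\mathcal C$, $m\in\{0,1\}$ and $G(z)=(z-z_0)^{-m-1}$. Apply Cauchy's formula above the curve $z_+$ and below the curve $z_-$. By \eqref{decay} there is no contribution from infinity, so
\[
 \d_z^mr(z_0)=\frac1{2\pi i}\int_\R\Big(r(z_+)G(z_+)(1+2iH')-r(z_-)G(z_-)(1-iH')\Big)\,d\xi .
\]
A point $z$ of the segment $[z_-(\xi),z_+(\xi)]$ has $|\eta|\le3N(\xi)$. Hence $|\eta_0|\le4|z-z_0|+\frac34|\eta_0|$, and so $|z-z_0|\gtrsim N(\xi)+|z_0|$. Therefore
\[
 |G(z_\pm)|\lesssim(N+|z_0|)^{-m-1},\qquad |G(z_+)-G(z_-)|\lesssim\frac HN\,(N+|z_0|)^{-m-1}.
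\]
Together with \eqref{height} and \eqref{jump}, this gives
\begin{equation}\label{cauchy}
 \|\d_z^mr(z_0)\|_{L^\infty}\le(C_\Lambda\delta+C_0M)\int_\R\frac{e(\xi)\,d\xi}{(N(\xi)+|z_0|)^{m+1}},
\end{equation}
where $C_0$ is independent of $\Lambda$ and $K$.

Now fix $\Lambda$ and $K_0$ so that $C_0\Theta\le1/2$ for $K\ge K_0$. Then \eqref{down} and the case $m=0$ of \eqref{cauchy} give $M\le C\delta+M/2$. We have shown that $M(t)\le1/4$ implies $M(t)\le2C\delta$. By Lemma~\ref{initial}, $M(0)\lesssim\delta$. For small $\delta$, continuity then gives $M(t)\lesssim\delta$ for all $t$. The second claim follows by integrating the case $m=1$ of \eqref{cauchy} over $z_0=i\kappa$, $\kappa\ge4K$.
\end{proof}

\subsection{Recovering the solution}
Fix $t$. From now on $r$ stands for $r(t,x,i\kappa)$ with $\kappa\ge\kappa_0=4K$. A dot denotes $\d_\kappa$ and a prime denotes $\d_x$, so that
\begin{equation}\label{rk}
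 r'=-\kappa r+u-\mu\bar ur^2,\qquad \dot r'=-r-\kappa\dot r-2\mu\bar ur\dot r .
\end{equation}
By Lemma~\ref{diff}, $\kappa\|\dot r\|_{L^q}\lesssim\|r\|_{L^q}$ for $q\in\{2,\infty\}$. By \eqref{cons} and \eqref{a0},
\begin{equation}\label{l2}
 \int_{\kappa_0}^\infty\|r\|_{L^2}^2\,d\kappa\lesssim\int_{\kappa_0}^\infty a(i\kappa)^2\,\frac{d\kappa}\kappa\lesssim\sum_k\frac{|\hat u_0(k)|^2}{N(k)}+\delta^2\lesssim\delta^2 .
\end{equation}

A direct computation from \eqref{rk} gives the identity
\[
 \bar u\dot r=Q'+P,\qquad Q=\frac{\bar r\dot r}{1-\mu|r|^2},\qquad P=\frac{|r|^2+2\kappa Q}{1-\mu|r|^2}.
\]
By \eqref{decay}, $r=\O(\kappa^{-1})$ and $\dot r=\O(\kappa^{-2})$ uniformly in $x$, with constants depending on $u$. So we may integrate the identity from $\kappa$ to $\infty$:
\[
 \bar ur=-\mathcal Q'-\mathcal P,\qquad \mathcal Q=\int_\kappa^\infty Q,\qquad \mathcal P=\int_\kappa^\infty P .
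\]
We have $\kappa\|Q\|_{L^1}+\|P\|_{L^1}\lesssim\|r\|_{L^2}^2$. Hence Proposition~\ref{boot}, \eqref{l2} and Fubini's theorem give
\begin{equation}\label{pq}
 \sup_{\kappa\ge\kappa_0}\big(\|\mathcal Q\|_{L^\infty}+\|\mathcal P\|_{L^1}\big)+\int_{\kappa_0}^\infty\|\mathcal Q\|_{L^1}\,d\kappa\lesssim\delta^2 .
\end{equation}

Put $E=e^{-2\mu\mathcal Q}$. The second equation in \eqref{rk} becomes $E(r+\kappa\dot r)=-(E\dot r)'+2\mu\mathcal PE\dot r$, that is,
\[
 \d_\kappa(\kappa r)=-(E\dot r)'+2\mu\mathcal PE\dot r+(1-E)(r+\kappa\dot r).
\]
Take the $k$-th Fourier coefficient. By \eqref{pq} and the bound $\|r+\kappa\dot r\|_{L^\infty}\lesssim\delta$,
\[
 \big|\d_\kappa\big(\kappa\hat r(k)\big)\big|\lesssim(|k|+\delta^2)\|\dot r\|_{L^\infty}+\delta\|\mathcal Q\|_{L^1}.
\]
By Proposition~\ref{boot} and \eqref{pq}, the integral of the right side over $[\kappa_0,\infty)$ is $\O(\delta(1+|k|))$. At $\kappa=\kappa_0$ we have $|\kappa\hat r(k)|\lesssim K\delta$. As $\kappa\to\infty$, the first equation in \eqref{rk} shows that $\kappa\hat r(k)\to\hat u(t,k)$. Hence $|\hat u(t,k)|\lesssim\delta(K+|k|)$, and Theorem~\ref{apriori} is proved.\qed

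\section{Proof of Theorem~\ref{main} and Corollary~\ref{dicho}}\label{sec:proofs}

\subsection{The case $d\si\ge2$}
We show that $f\leadsto g$ for every space $X$ as in Section~\ref{sec:multi}. Item (i) then follows by a diagonal argument with $s=-1/n$ and $p=2+1/n$. For $G\in C^\infty(\T^d\times\T)$, $R\ge1$ and $L\in\N$, let
\[
 G^{R,L}(x)=G(x,Lx_1+R\sin x_1).
\]

\begin{lemma}\label{twoscale}
$\displaystyle\lim_{R\to\infty}\limsup_{L\to\infty}\|G^{R,L}-\av_yG(\cdot,y)\|_X=0$.
\end{lemma}

\begin{proof}
Write $G=\sum_mG_m(x)e^{imy}$, and let $m\ne0$. The Fourier coefficients of $e^{imR\sin x_1}$ have $\ell^2$ norm $1$, and they are $\O(R^{-1/3})$ uniformly by van der Corput's lemma. So the $m$-th term of $G^{R,L}$ has $\F L^{0,p}$ norm at most $C\|G_m\|_WR^{-(1-2/p)/3}$, for every $L$. Its $W$ norm is at most $C|m|R\|G_m\|_W$, and for fixed $R$ it tends to $0$ in $\F L^{s,1}$ as $L\to\infty$. Sum over $m\ne0$, using the rapid decay of $\|G_m\|_W$.
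\end{proof}

Suppose first that $d\ge2$. Let $\lambda$ be a real zero of the Bessel function $J_0$, so that $e^{\pm i\lambda\cos y}$ have mean zero. Put $\phi=\lambda\cos(Lx_1+R\sin x_1)$. By Proposition~\ref{flows}(i),
\[
 f+e^{i\phi}g\ \leadsto\ g+e^{-i\phi}f .
\]
For \eqref{wick}, the right side is multiplied by $e^{i\av\phi}$. Choose $R$ and then $L$ large. By Lemma~\ref{twoscale}, the functions $e^{i\phi}g$ and $e^{-i\phi}f$ are then arbitrarily small in $X$, and so is the number $\av\phi$. Hence $f\leadsto g$.

Suppose now that $d=1$ and $\si\ge2$. Put $h=i\mu(g-f)$, and for large $A$ let
\[
 G=f+Ae^{iy}+A\bar he^{2iy},\qquad \tilde G=e^{-i\mu A^{-3}|G|^2}G .
\]
Then $\av_yG=f$, and $\av_y(|G|^2G)=A^3h+\O(A^2)$ in $W$. Expanding the exponential in the algebra $W$, we find
\[
 \av_y\tilde G=f-i\mu h+\O(A^{-1})=g+\O(A^{-1}).
\]
Proposition~\ref{flows}(ii) with $\tau_0=A^{-3}$ gives $G^{R,L}\leadsto\tilde G^{R,L}$. Choosing $A$, $R$ and $L$ large in this order, we get $f\leadsto g$ from Lemma~\ref{twoscale}.

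\subsection{The cubic one-dimensional case below $-1/2$}
By a diagonal argument it suffices to work in $\F L^{s,1}$ for a fixed $s<-1/2$. Apply Proposition~\ref{imprint} to the packet of Example~\ref{plane} and to $v_0=f+e^{i\phi}g$. The space $L^2$ embeds compactly in $\F L^{s,1}$. So, as $\eps\to0$,
\[
 \psi(0)\to f+e^{i\phi}g,\qquad \psi(\eps\pi)\to g+e^{-i\phi}f\qquad\text{in }\F L^{s,1}.
\]
The same holds for \eqref{wick}, because $\av\phi=4\pi\mu L\in2\pi\Z$. As $L\to\infty$, the functions $e^{i\phi}g$ and $e^{-i\phi}f$ tend to $0$ weakly in $L^2$ by van der Corput's lemma, and hence strongly in $\F L^{s,1}$. This proves item (ii).

\subsection{The cubic one-dimensional case at the critical regularity}
By H\"older's inequality and a diagonal argument, it suffices to fix $r<0$ and to make
\[
 t,\qquad\|\psi(0)-f\|_Y,\qquad\|\psi(t)-g\|_{\F L^{r,\infty}}
\]
arbitrarily small. We use Example~\ref{chirp} with $\ell=2^{-L-2}T$, where $L\in\N$.

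Fix $\zeta\in C_c^\infty((1/2,1))$ with $\zeta\ge0$ and $\int\zeta=1$. For $|y|\le\pi$ put
\[
 \zeta_L(y)=\frac1L\sum_{m=1}^L\frac{2^m}T\,\zeta\Big(\frac{2^my}T\Big),\qquad D_L(y)=\zeta_L(y)-\zeta_L(-y).
\]
The probability density $\zeta_L$ is supported in $(2\ell,T)$, and it tends weakly to the Dirac mass at $0$ as $L\to\infty$. Since $|\int\zeta(z)\sin(\xi z)\,dz|\lesssim\min(|\xi|,|\xi|^{-1})$, we have
\[
 |\hat D_L(k)|\lesssim\frac1L\min\Big(1,\frac{2^L}{T|k|}\Big).
\]
Hence $\|D_L\|_Y=\O(L^{-1/2})$ for fixed $J$. Define
\[
 v_0=f+\sum_{j=1}^Jc_jD_L(\cdot-x_j),\qquad c_j=\frac{2\pi}J\,\frac{(g-f)(x_j)}{e^{-i\mu\alpha^2}-1}.
\]
By \eqref{step}, the factor $e^{-i\phi}$ equals $e^{-i\mu\alpha^2}$ on the right half of the support of $D_L(\cdot-x_j)$, and $1$ on the left half. Therefore
\begin{equation}\label{final}
 e^{-i\phi}v_0=e^{-i\phi}f+(v_0-f)+\Sigma,\qquad \Sigma=\frac{2\pi}J\sum_{j=1}^J(g-f)(x_j)\,\zeta_L(\cdot-x_j).
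\end{equation}
The Fourier coefficients of $\Sigma$ are bounded by $\|g-f\|_{L^\infty}$. As $L\to\infty$, each of them tends to a Riemann sum with $J$ nodes for the corresponding coefficient of $g-f$. It follows that
\[
 \lim_{J\to\infty}\limsup_{L\to\infty}\|\Sigma-(g-f)\|_{\F L^{r,\infty}}=0 .
\]
Moreover $\|e^{-i\phi}f-f\|_{L^\infty}\le\alpha^2\|f\|_{L^\infty}$.

We now choose the parameters. First take $J$ large, and then $\alpha$ so that $J\alpha$ is small. Next take $L$ so large that $v_0$ is close to $f$ in $Y$ and, by \eqref{final}, $e^{-i\phi}v_0$ is close to $g$ in $\F L^{r,\infty}$. Finally take $\eps$ small. By Proposition~\ref{imprint} and Lemma~\ref{chirpnorm}, the solution with $\psi(0)=v_0+h^\eps(0)$ has the required properties at $t=\eps T$. For \eqref{wick}, the final state is multiplied by a constant $e^{i\vartheta_\eps}$ with $|\vartheta_\eps|\le\alpha^2+o(1)$, which does not affect the conclusion. This completes the proof of Theorem~\ref{main}.\qed

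\subsection{Proof of Corollary~\ref{dicho}}
Suppose that \eqref{range} holds, and let $f_n\in C^\infty$ tend to $f$ in $\F L^{s,p}$. Apply Theorem~\ref{main} to $f_n$ and to the constant function $g=n$. We obtain a solution $\psi_n$ and a time $t_n<1/n$ with
\[
 \|\psi_n(0)-f_n\|_{\F L^{s,p}}<1/n,\qquad |\hat\psi_n(t_n,0)|\ge n-1 .
\]
Every Fourier--Lebesgue norm dominates the zero mode, so (i) follows.

Suppose that \eqref{range} fails. If $d\si\ge2$, then $\F L^{s,p}\hookrightarrow L^2$, and conservation of mass gives (ii). If $d=\si=1$, then either $p<2$ and $s\ge-1/2$, or $p\ge2$ and $s>-1/p$. In both cases H\"older's inequality gives $\F L^{s,p}\hookrightarrow\F L^{-1/2,q}$ for some $q<2$. Take the constants of Theorem~\ref{apriori} for the exponent $q$. By dominated convergence there is $K\ge K_0$ with $\|(K+|k|)^{-1/2}\hat f(k)\|_{\ell^q}\le\delta_0/2$. The theorem then applies to all smooth data in a neighborhood of $f$, and the bound $|\hat\psi(t,k)|\le C\delta_0(K+|k|)$ controls the $H^{-2}$ norm.\qed

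\end{document}
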